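\documentclass[11pt,leqno]{article}
\usepackage[vmargin=28mm,hmargin=35mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{STr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TM}{\mathbb{T}M}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}

\begin{document}

\title{Geodesic Triangles and the Rescaled Spinor Bundle}
\author{Claude}
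\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Higson and Yi about the rescaled
spinor bundle over the tangent groupoid. We shall define the bundle by one
transition function, and obtain its multiplication from the holonomy around
a small geodesic triangle. Getzler's symbol calculus then follows by
differentiating the multiplication.
\end{abstract}

\section{Introduction}

In this paper we shall give an elementary account of the rescaled spinor
bundle, which Higson and Yi \cite{HY} introduced in order to place Getzler's
proof of the index theorem \cite{Getzler,BGV} within Connes' tangent
groupoid \cite[Sec.\ II.5]{Connes}.

Let $M$ be a Riemannian spin manifold of even dimension $n$, not necessarily
compact or complete, and let $S$ be its spinor bundle. The tangent groupoid is
\[
\TM = TM{\times}\{0\}\,\sqcup\, M{\times}M{\times}\R^\times ,
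\]
and the rescaled spinor bundle is a smooth vector bundle $\bS$ over $\TM$
with fibers
\[
\bS_{(x,y,\lambda)} = \Hom(S_y,S_x)
\qquad\text{and}\qquad
\bS_{(X_m,0)} = \wedge^* T_mM .
\]
Exterior algebras are complexified throughout. Use an orthonormal frame to
regard the Riemann curvature as a bivector:
\begin{equation}\label{eq-kappa}
\kappa(X,Y) = \tfrac14 \sum_i R(X,Y)e_i\wedge e_i .
\end{equation}
(See Remark~\ref{rem-sign} about the sign.) The main results of \cite{HY}
are the existence of $\bS$ and the following three properties.

\begin{theorem*}
Composition of linear maps over $\lambda\ne0$ extends uniquely to a smooth
and associative multiplication
$\bS_\gamma\otimes\bS_\eta\to\bS_{\gamma\circ\eta}$. For $\gamma=(X_m,0)$
and $\eta=(Y_m,0)$ it is
\[
\alpha\otimes\beta\longmapsto
\alpha\wedge\beta\wedge\exp\bigl(-\tfrac12\kappa(X_m,Y_m)\bigr).
\]
\end{theorem*}

\begin{theorem*}
For every differential operator $D$ on $S$ of Getzler order at most $q$, the
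operators $\lambda^qD$ extend to a smooth family on the source fibers of
$\TM$, acting on sections of $\bS$. At $\lambda=0$ the family consists of
Getzler's model operators.
\end{theorem*}

\begin{theorem*}
For every $\sigma$ in the convolution algebra $C_c^\infty(\TM,\bS)$, the
supertrace of the operator with kernel
$\lambda^{-n}\sigma(\,\cdot\,,\,\cdot\,,\lambda)$ extends to a smooth
function of $\lambda\in\R$. Its value at $\lambda=0$ is $(2/i)^{n/2}$ times
the integral over $M$ of the top-degree part of $\sigma(0_m,0)$.
\end{theorem*}

Higson and Yi obtain $\bS$ from the Rees module of a filtration on spinor
kernels. They use Taylor expansions of all orders to find local frames, and
then compute the fibers and the model operators. The multiplication comes
last, and requires a comparison of left and right covariant derivatives and
a further filtration over $M{\times}M{\times}M$. Their construction has been
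generalized by Braverman and Haj Saeedi Sadegh \cite{BH}, and by Hudson in
his theory of linear weightings \cite{Hudson}. Hudson and Beiner
\cite{Beiner} also discuss an earlier construction of \v Severa
\cite{Severa}, which deforms the pair groupoid of the principal spin bundle,
giving weight two to the directions along the group. For other rescaled
bundles see \cite[Ch.\ 8]{Melrose} and \cite{BS}.

We shall treat the multiplication first. The holonomy around a geodesic
triangle with sides of size $\lambda$ lies in the spin group, and so it is
\emph{exactly} the exponential of a bivector. This bivector is divisible by
$\lambda^2$, which is the factor that Getzler's rescaling removes from it.
So the rescaled holonomy is smooth at $\lambda=0$, and there are no
higher-order terms to control. This gives the first theorem. The second is
the derivative of the first, and the third can be read from the definition
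of $\bS$. We need no Rees modules or weighted deformation spaces, no groupoid
other than $\TM$, and no expansion of the connection in a synchronous frame.
The filtration of \cite{HY} appears only in an appendix, where we check that
our bundle is the same as theirs. No result of \cite{HY} is used.

The ingredients are old, and only their arrangement is offered as new. Our
transition function is the usual Getzler rescaling, as in
\cite[Ch.\ 4]{BGV}. The idea of rescaling the spin group with weight two is
present in \v Severa's construction. The leading term of the holonomy around
a small triangle is classical (see \cite{VN} for a longer expansion), and
such holonomies are a known tool for composing symbols on vector bundles;
see \cite{Voronov,AMOPS}. Higson and Yi also mention a related manuscript of
P.~Siegel, which we have not seen.

\section{The Tangent Groupoid}

In this section we shall fix notation and recall two kinds of coordinates on
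$\TM$.

The arrow $(x,y,\lambda)$ has source $(y,\lambda)$ and target $(x,\lambda)$,
and the arrow $(X_m,0)$ has source and target $(m,0)$. Composition is given by
\[
(x,y,\lambda)\circ(y,z,\lambda)=(x,z,\lambda),
\qquad
(X_m,0)\circ(Y_m,0)=(X_m+Y_m,0).
\]
The manifold $M{\times}M{\times}\R^\times$ is open and dense in $\TM$, and
each chart on $M$ gives a chart
\begin{equation}\label{eq-chart}
(z,Y,\lambda)\longmapsto
\begin{cases}
(z+\lambda Y,\,z,\,\lambda) & \lambda\ne0\\
(Y_z,0) & \lambda=0 .
\end{cases}
\end{equation}
Near a point with $\lambda=0$, the manifold $\TM^{(2)}$ of composable pairs
therefore has coordinates $(z,X,Y,\lambda)$. For $\lambda\neq0$ they
describe the pair $(x,y,\lambda)$, $(y,z,\lambda)$ with
\begin{equation}\label{eq-pairs}
x-y=\lambda X \qquad\text{and}\qquad y-z=\lambda Y ,
\end{equation}
and for $\lambda=0$ they describe $(X_z,0)$, $(Y_z,0)$. The groupoid
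operations are smooth in these coordinates.

Next, choose a fiberwise star-shaped open neighborhood $V$ of the zero
section in $TM$ that is carried by $Y_m\mapsto(\exp_mY_m,m)$
diffeomorphically onto an open set $U\subseteq M{\times}M$. For
$\lambda Y_m\in V$ put
\[
\phi(Y_m,\lambda)=
\begin{cases}
(\exp_m(\lambda Y_m),\,m,\,\lambda) & \lambda\ne0\\
(Y_m,0) & \lambda=0 .
\end{cases}
\]
In a chart, $\lambda^{-1}(\exp_m(\lambda Y)-m)$ extends smoothly to
$\lambda=0$ with value $Y$. So $\phi$ is a diffeomorphism onto the open set
\[
\bU = TM{\times}\{0\}\,\sqcup\,U{\times}\R^\times\subseteq\TM .
\]

\section{A Rescaled Spinor Bundle}

In this section we shall list the standard facts about spinors that we need,
for which see \cite[Ch.\ I and Sec.\ II.4]{LM}, and then define $\bS$.

\subsection{Clifford Algebras}

Clifford multiplication satisfies $c(X)^2=-\|X\|^2$. Given an orthonormal
basis of $T_mM$ and a set of indices $I=\{i_1<\dots<i_d\}$, write
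$e_I=e_{i_1}\wedge\dots\wedge e_{i_d}$. The formula
$c(e_I)=c(e_{i_1})\cdots c(e_{i_d})$ defines a linear isomorphism
\[
c\colon\wedge^*T_mM\longrightarrow\End(S_m)
\]
that does not depend on the basis. For $\lambda\ne0$ define a rescaled
isomorphism, and a product on $\wedge^*T_mM$, by
\[
c_\lambda(e_I)=\lambda^{|I|}c(e_I)
\qquad\text{and}\qquad
c_\lambda(\alpha\cdot_\lambda\beta)=c_\lambda(\alpha)\,c_\lambda(\beta).
\]
The Clifford relations give
$e_I\cdot_\lambda e_J=\pm\lambda^{2|I\cap J|}e_{I\triangle J}$, and this is
$e_I\wedge e_J$ when $I$ and $J$ are disjoint. So the product is polynomial
in $\lambda$, and at $\lambda=0$ it is the exterior product. It follows that
the exponential
\[
\Exp_\lambda(\omega)=1+\omega+\tfrac1{2!}\,\omega\cdot_\lambda\omega+\cdots
\]
is a smooth function of $(\omega,\lambda)\in\wedge^*TM\times\R$, since it is
obtained by applying to $1$ the matrix exponential of left multiplication by
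$\omega$.

\subsection{Parallel Transport}

Let $\nabla$ be the spin connection on $S$. For $(x,y)\in U$ write
$x=\exp_yY$ with $Y\in V$, and let
\[
P(x,y)\colon S_y\longrightarrow S_x
\qquad\text{and}\qquad
\tau(x,y)\colon\wedge^*T_yM\longrightarrow\wedge^*T_xM
\]
be the parallel transports along $r\mapsto\exp_y(rY)$. They are smooth in
$(x,y)$, they are the identity when $x=y$, and they have the following
properties.
\begin{enumerate}[\rm (P1)]
\item Near the diagonal, $P(y,x)=P(x,y)^{-1}$.
\item For a section $\psi$ of $S$ and a vector $X\in T_yM$,
\[
\nabla_X\psi=\frac{d}{dr}\Big|_{r=0}P(\exp_y rX,y)^{-1}\,\psi(\exp_y rX).
\]
In particular $x\mapsto P(x,y)$ has covariant derivative zero at $x=y$.
\item $c_\lambda(\alpha)P(x,y)=P(x,y)\,c_\lambda(\tau(x,y)^{-1}\alpha)$,
because $c$ is parallel and $\tau$ preserves degrees.
\item Parallel transport around a loop based at $z$ lies in the compact
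group $\Spin(T_zM)\subseteq\End(S_z)$, because $\nabla$ comes from a
connection on the principal spin bundle. The Lie algebra of this group is
the image under $c$ of the real bivectors.
\end{enumerate}
The curvature $K(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ of $S$ is related
to the Riemann curvature, defined with the same convention, by
\begin{equation}\label{eq-curvature}
K(X,Y)=\tfrac14\sum_i c(e_i)\,c(R(X,Y)e_i)=-c(\kappa(X,Y)).
\end{equation}

\subsection{Definition of the Bundle}

\begin{definition}\label{def-bundle}
Over $M{\times}M{\times}\R^\times$ take the bundle with fibers
$\Hom(S_y,S_x)$, and over $\bU$ take the pullback of $\wedge^*TM$ along the
source map. Let $\bS$ be the smooth vector bundle on $\TM$ obtained by gluing
them over $U{\times}\R^\times$ with the isomorphisms
\[
\wedge^*T_yM\ni\alpha\longmapsto P(x,y)\,c_\lambda(\alpha)\in\Hom(S_y,S_x).
\]
We shall write $[\gamma,\alpha]$ for the element of $\bS_\gamma$ that
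$\alpha$ determines when $\gamma\in\bU$.
\end{definition}

There are only two open sets, so there is no cocycle condition to check.

\section{Multiplicative Structure}

In this section we shall prove the first two theorems of the introduction.
Both rest on the lemma below.

\subsection{Holonomy Around a Geodesic Triangle}

For nearby points $x,y,z\in M$ define $H(x,y,z)\in\End(S_z)$ by
\begin{equation}\label{eq-holonomy}
P(x,y)\,P(y,z)=P(x,z)\,H(x,y,z).
\end{equation}

\begin{lemma}\label{lem-triangle}
Fix local coordinates at $m\in M$. For $x,y,z$ near $m$ there are bivectors
$B_{ij}(x,y,z)\in\wedge^2T_zM$, depending smoothly on $(x,y,z)$, such that
\[
H(x,y,z)=\exp\Bigl(\sum_{i,j}(x-y)^i(y-z)^j\,c\bigl(B_{ij}(x,y,z)\bigr)\Bigr)
\]
and $B_{ij}(z,z,z)=-\tfrac12\kappa(\partial_i,\partial_j)$.
\end{lemma}

\begin{proof}
Use $a=x-y$, $b=y-z$ and $z$ as variables. By (P4), $H$ is an element of the
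spin group close to the identity, so $\log H=c(\xi)$ for a smooth function
$\xi(a,b,z)\in\wedge^2T_zM$. Since $H=1$ when $x=y$ and when $y=z$, the
function $\xi$ vanishes when $a=0$ and when $b=0$. Therefore
\[
\xi=\sum_{i,j}a^ib^jB_{ij},
\qquad\text{where}\qquad
B_{ij}=\int_0^1\!\!\int_0^1
\frac{\partial^2\xi}{\partial a^i\partial b^j}(ua,vb,z)\,du\,dv .
\]
By (P1) we also have $H=1$ when $x=z$, so that $\xi(-rb,rb,z)=0$. Dividing by
$r^2$ and letting $r\to0$, we find that $B_{ij}(z,z,z)$ is skew in $i$ and $j$.

Now fix $z$, and write $\psi(x)=P(x,z)$ and $\nabla_i=\nabla_{\partial_i}$.
Apply $\nabla_i$ to \eqref{eq-holonomy} in the variable $x$, at $x=y$. The
left-hand side gives zero by (P2), and so
\[
0=(\nabla_i\psi)(y)+\psi(y)\sum_k(y-z)^k\,c\bigl(B_{ik}(y,y,z)\bigr).
\]
Apply $\nabla_j$ to this in the variable $y$, at $y=z$. The result is
$(\nabla_j\nabla_i\psi)(z)=-c(B_{ij}(z,z,z))$. Since $\psi(z)=1$, we obtain
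\[
K(\partial_i,\partial_j)
=(\nabla_i\nabla_j\psi-\nabla_j\nabla_i\psi)(z)
=2\,c\bigl(B_{ij}(z,z,z)\bigr),
\]
and \eqref{eq-curvature} completes the proof.
\end{proof}

\subsection{The Product Formula}

\begin{theorem}\label{thm-product}
There is a unique family of linear maps
$\bS_\gamma\otimes\bS_\eta\to\bS_{\gamma\circ\eta}$, smooth in
$(\gamma,\eta)\in\TM^{(2)}$, that is given by composition when
$\lambda\ne0$. It is associative, and for $\gamma=(X_m,0)$ and
$\eta=(Y_m,0)$ it is
\begin{equation}\label{eq-product}
\alpha\circ\beta=
\alpha\wedge\beta\wedge\exp\bigl(-\tfrac12\kappa(X_m,Y_m)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Work near a composable pair with $\lambda=0$, in the coordinates
\eqref{eq-pairs}. The bivector
\[
\omega=\sum_{i,j}X^iY^jB_{ij}(x,y,z)
\]
is a smooth function of $(z,X,Y,\lambda)$. For $\lambda\ne0$,
Lemma~\ref{lem-triangle} says that
\[
H(x,y,z)=\exp\bigl(\lambda^2c(\omega)\bigr)
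=\exp\bigl(c_\lambda(\omega)\bigr)
=c_\lambda\bigl(\Exp_\lambda(\omega)\bigr).
\]
Write $\alpha'=\tau(y,z)^{-1}\alpha$ for $\alpha\in\wedge^*T_yM$. By (P3)
and \eqref{eq-holonomy},
\begin{align*}
[\gamma,\alpha]\circ[\eta,\beta]
&=P(x,y)\,c_\lambda(\alpha)\,P(y,z)\,c_\lambda(\beta)\\
&=P(x,z)\,H(x,y,z)\,c_\lambda(\alpha')\,c_\lambda(\beta)\\
&=\bigl[\gamma\circ\eta,\;
\Exp_\lambda(\omega)\cdot_\lambda\alpha'\cdot_\lambda\beta\bigr].
\end{align*}
The last expression is smooth across $\lambda=0$. At $\lambda=0$ the products
are exterior products, $\alpha'=\alpha$ and $\omega=-\frac12\kappa(X,Y)$.
Since even forms are central, this is \eqref{eq-product}. Uniqueness and
associativity hold by continuity, because the composable pairs and triples
with $\lambda\ne0$ are dense.
\end{proof}

\subsection{Families of Differential Operators}

A differential operator $D$ on $S$ has \emph{Getzler order at most $q$} if
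it is locally a finite sum of terms $fD_1\cdots D_q$, with $f$ a smooth
function and each $D_k$ equal to some $\nabla_X$, some $c(X)$, or $1$. It
acts on sections of $\bS$ over $\lambda\ne0$ through the first variable. By
a \emph{smooth family} we mean a differential operator on $\bS$, with smooth
coefficients, that differentiates only along the source fibers.

\begin{theorem}\label{thm-operators}
If $D$ has Getzler order at most $q$, then $\lambda^qD$ extends uniquely to
a smooth family on $\TM$. Its restriction to the source fiber $T_mM$ is the
model operator $D_{\langle m\rangle}$ that results from the substitutions
\begin{equation}\label{eq-models}
f\mapsto f(m),\qquad
c(X)\mapsto X_m\wedge{},\qquad
\nabla_X\mapsto\partial_{X_m}+\tfrac12\kappa(X_m,Y)\wedge{}
\end{equation}
in the terms with no factor $D_k=1$, the other terms being dropped. Here $Y$
is the variable in $T_mM$.
\end{theorem}

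\begin{proof}
Extensions are unique by density, so we may work locally. Since
$\lambda^qfD_1\cdots D_q=f\cdot(\lambda D_1)\cdots(\lambda D_q)$, and since
$f(x)$ and $\lambda$ are smooth functions on $\TM$, only $\lambda c(X)$ and
$\lambda\nabla_X$ need attention.

Given $\gamma\in\TM$ with target $(x,\lambda)$, let
$\eta_r=\phi(rX_x,\lambda)$ for small $r$. This arrow depends smoothly on
$(r,\gamma)$, and $r\mapsto\eta_r\circ\gamma$ is a curve through $\gamma$ in
its source fiber. For $\lambda\ne0$, Definition~\ref{def-bundle}, (P1) and
(P2) give
\begin{align*}
(\lambda c(X)\sigma)(\gamma)&=[\eta_0,X_x]\circ\sigma(\gamma),\\
(\lambda\nabla_X\sigma)(\gamma)&=\frac{d}{dr}\Big|_{r=0}
[\eta_r^{-1},1]\circ\sigma(\eta_r\circ\gamma),
\end{align*}
where the derivative is taken in the fixed vector space $\bS_\gamma$. By
Theorem~\ref{thm-product} the right-hand sides define smooth families, of
orders zero and one, on all of $\TM$. At $\gamma=(Y,0)$ with $Y\in T_mM$,
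formula \eqref{eq-product} shows that the first is $X_m\wedge\sigma(Y,0)$
and that the second is
\[
\frac{d}{dr}\Big|_{r=0}
\sigma(Y+rX_m,0)\wedge\exp\bigl(\tfrac r2\kappa(X_m,Y)\bigr).
\]
These are the operators in \eqref{eq-models}.
\end{proof}

\begin{remark}\label{rem-sign}
In \cite[Sec.\ 3.1]{HY} the bivector attached to a skew endomorphism is
described both by the formula that we used in \eqref{eq-kappa} and by means
of Clifford commutators. When $c(X)^2=-\|X\|^2$ the two descriptions differ
by a sign: the second attaches to $R$ the bivector $\kappa'=-\kappa$, for
which $K=c(\kappa')$. The product formula holds as printed there with
$\kappa$. The model operator for $\nabla_X$ in \cite[Sec.\ 3.6]{HY} holds as
printed with $\kappa'$, and is the operator in \eqref{eq-models}. If
$\kappa'$ is used throughout, then the exponent in the product formula must
be $+\frac12\kappa'(X_m,Y_m)$.
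\end{remark}

\section{Convolution Algebra and Traces}

In this section we shall prove the third theorem of the introduction.

\subsection{Convolution}

Let $\mu$ be the Riemannian measure. Equip the source fibers of $\TM$ with
the measures $\lambda^{-n}\mu$ for $\lambda\ne0$, and with Euclidean measure
for $\lambda=0$. If $\mu$ has density $\rho$ in a chart, then these measures
have the smooth density $\rho(z+\lambda Y)$ in the chart \eqref{eq-chart}.
For $\sigma_1,\sigma_2\in C_c^\infty(\TM,\bS)$ put
\[
(\sigma_1\star\sigma_2)(\gamma)
=\int\sigma_1(\gamma\circ\eta^{-1})\circ\sigma_2(\eta)\,d\eta ,
\]
where $\eta$ runs over the source fiber containing $\gamma$. This section is
compactly supported, and it is smooth by Theorem~\ref{thm-product}.

For $\lambda\ne0$ let $\varepsilon_\lambda(\sigma)$ be the operator on
$L^2(M,S)$ with the smooth, compactly supported kernel
$\lambda^{-n}\sigma(x,y,\lambda)$. Then
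$\varepsilon_\lambda(\sigma_1\star\sigma_2)
=\varepsilon_\lambda(\sigma_1)\varepsilon_\lambda(\sigma_2)$, and so by
density $\star$ is associative. By \eqref{eq-product}, restriction to
$\lambda=0$ is a homomorphism into $C_c^\infty(TM,\wedge^*TM)$ with the
twisted convolution
\[
(\varphi_1\star\varphi_2)(X)=\int_{T_mM}
\varphi_1(X-Y)\wedge\varphi_2(Y)\wedge
\exp\bigl(\tfrac12\kappa(Y,X)\bigr)\,dY .
\]

\subsection{Supertraces}

Grade $S$ by $i^{n/2}c(e_1)\cdots c(e_n)$, where the orthonormal frame is
oriented, and write $\alpha_{\mathrm{top}}$ for the coefficient of
$e_1\wedge\dots\wedge e_n$ in $\alpha$. The supertrace on $\End(S_m)$ is
$\str c(\alpha)=(2/i)^{n/2}\alpha_{\mathrm{top}}$; see
\cite[Prop.\ 3.21]{BGV}. Hence
\begin{equation}\label{eq-str}
\lambda^{-n}\str c_\lambda(\alpha)=(2/i)^{n/2}\alpha_{\mathrm{top}} .
\end{equation}
For $\lambda\ne0$ let $\Str_\lambda(\sigma)$ be the operator supertrace of
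$\varepsilon_\lambda(\sigma)$, and let
\[
\Str_0(\sigma)=(2/i)^{n/2}\int_M\sigma(0_m,0)_{\mathrm{top}}\,d\mu(m).
\]

\begin{theorem}
For every $\sigma\in C_c^\infty(\TM,\bS)$ the function
$\lambda\mapsto\Str_\lambda(\sigma)$ is smooth on $\R$. Each $\Str_\lambda$
is a supertrace on the convolution algebra.
\end{theorem}

\begin{proof}
The units $\phi(0_m,\lambda)$ form a closed submanifold of $\TM$ that is
contained in $\bU$. Along it
$\sigma=[\phi(0_m,\lambda),\alpha(m,\lambda)]$, where $\alpha$ is smooth and
compactly supported on $M{\times}\R$. For $\lambda\ne0$ this means that
$\sigma(m,m,\lambda)=c_\lambda(\alpha(m,\lambda))$. The operator supertrace
is the integral of the pointwise supertrace of the kernel over the diagonal,
so \eqref{eq-str} gives
\[
\Str_\lambda(\sigma)
=(2/i)^{n/2}\int_M\alpha(m,\lambda)_{\mathrm{top}}\,d\mu(m).
\]
This also holds at $\lambda=0$, by definition, and the right-hand side is
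smooth in $\lambda$.

The gluing map and the multiplication preserve parity, so the convolution
algebra is $\Z/2$-graded. The functional $\Str_\lambda$ vanishes on
supercommutators for $\lambda\ne0$ because $\varepsilon_\lambda$ is a graded
homomorphism, and for $\lambda=0$ by continuity.
\end{proof}

\section{Appendix. The Scaling Filtration}

It remains to check that Definition~\ref{def-bundle} gives the bundle of
Higson and Yi, with the same identification of the fibers at $\lambda=0$. We
first recall their definition \cite[Secs.\ 3.3--3.5]{HY}.

For $T\in\End(S_m)$ and $d\in\Z$, let $T_{[d]}$ be the degree $d$ part of
$c^{-1}(T)$. A smooth kernel $\sigma(x,y)\in\Hom(S_y,S_x)$ has \emph{scaling
order at least $p$} if
\[
(D\sigma)(m,m)_{[d]}=0
\]
whenever $m\in M$, $D$ has Getzler order at most $q$, and $d>q-p$. To such a
kernel one attaches the section over $\TM$ that equals
$\lambda^{-p}\sigma(x,y)$ for $\lambda\neq0$, and whose value at $(Y_m,0)$
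is the finite sum
\begin{equation}\label{eq-evaluation}
\sum_{j\ge0}\frac1{j!}\,(\nabla_Y^j\sigma)(m,m)_{[j-p]} ,
\end{equation}
where $Y$ is a vector field extending $Y_m$. Let us call these sections
\emph{generators}. The smooth sections in \cite{HY} are those that are
locally finite combinations of generators with coefficients in
$C^\infty(\TM)$.

\begin{proposition}
A smooth kernel $\sigma$ has scaling order at least $p$ if and only if
$\lambda^{-p}\sigma$ extends to a smooth section of $\bS$. The value of the
extension at $(Y_m,0)$ is then \eqref{eq-evaluation}.
\end{proposition}

\begin{proof}
Suppose that $\lambda^{-p}\sigma$ extends smoothly, and let $D$ have Getzler
order at most $q$. By Theorem~\ref{thm-operators}, $\lambda^{q-p}D\sigma$
extends smoothly too. Along the units it is represented by the form
\[
\sum_d\lambda^{q-p-d}\,(D\sigma)(m,m)_{[d]} .
\]
No negative power of $\lambda$ can occur, so $\sigma$ has scaling order at
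least $p$. Moreover the value at $(0_m,0)$ is $(D\sigma)(m,m)_{[q-p]}$.
Taking $D=\nabla_Y^j$ and using \eqref{eq-models}, we see that
\eqref{eq-evaluation} depends on $Y$ only through $Y_m$.

Conversely, suppose that $\sigma$ has scaling order at least $p$. For
$Y_m\in V$ write
\[
\sigma(\exp_mY_m,m)=P(\exp_mY_m,m)\sum_dc\bigl(\alpha_d(Y_m)\bigr),
\qquad \alpha_d(Y_m)\in\wedge^dT_mM .
\]
At $\phi(Y_m,\lambda)$ the section $\lambda^{-p}\sigma$ is represented by
$\sum_d\lambda^{-p-d}\alpha_d(\lambda Y_m)$. Extend any given $Y_m\in T_mM$
to a vector field $Y$ that is constant near $m$ in normal coordinates. Its
integral curve through $m$ is locally $r\mapsto\exp_m(rY_m)$, and so
\[
\frac{d^j}{dr^j}\Big|_{r=0}\alpha_d(rY_m)=(\nabla_Y^j\sigma)(m,m)_{[d]} .
\]
This vanishes for $j<p+d$. By Taylor's theorem,
$\lambda^{-p-d}\alpha_d(\lambda Y_m)$ extends to a smooth function of
$(Y_m,\lambda)$. Its value at $\lambda=0$ is the term $j=p+d$ of
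\eqref{eq-evaluation} if $p+d\ge0$, and is zero otherwise. Summing over $d$
completes the proof.
\end{proof}

Thus every generator is a smooth section of $\bS$. The generators also
include a local frame for $\bS$ near every point. Where $\lambda\ne0$ this
is because every kernel has scaling order at least $-n$. Near
$T_mM{\times}\{0\}$, take a local orthonormal frame of $TM$, and a cutoff
function $\chi$ on $M{\times}M$ that has small support and equals $1$ near
$(m,m)$. The sections
\[
\lambda^{|I|}\chi(x,y)\,P(x,y)\,c(e_I(y))=\chi\cdot[\gamma,e_I]
\]
are smooth and form a frame there, and by the proposition they are
generators. So the two definitions give the same smooth sections, and hence
the same vector bundle.

\end{document}
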